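\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\Stab}{\operatorname{Stab}}

\title{Integrable systems and non-minimal dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every bipartite graph on a torus which has a dimer cover gives rise to a completely integrable system. This removes the minimality assumption from the Goncharov-Kenyon construction and applies equally to perfect networks. We also describe the invariant manifolds for positive weights, and show that in discrete time the assumption cannot be dropped.
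\end{abstract}

\tableofcontents

\section{Introduction}

The dimer model attaches to a bipartite graph on a torus a Poisson variety, the space of edge weights modulo gauge, together with a family of commuting functions on it. Goncharov and Kenyon \cite{GK} proved that these functions form a completely integrable system when the graph is \emph{minimal}. The same functions arise from the perfect networks of Gekhtman, Shapiro, Tabachnikov and Vainshtein \cite{GSTV,Iz} and from loop groups \cite{FM}. Examples include the relativistic Toda lattice and the pentagram map. Both the dimer and the network constructions make sense without minimality, and the Hamiltonians still commute. However, as Gekhtman and Izosimov point out in their survey \cite[Section 5.1]{GI}, there may then be too few of them. The shortage can be arbitrarily large, since multiplying edges enlarges the phase space and leaves the number of Hamiltonians unchanged.

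We prove that the missing integrals always exist. For \emph{any} bipartite graph on a torus with a dimer cover, the Goncharov-Kenyon Hamiltonians can be completed to an integrable system by subtraction-free rational functions (Theorem~\ref{thm:main}). The main observation is that merging two parallel edges is, like an urban renewal, a cluster mutation up to a monomial map. Combined with the classification of move-reduced graphs by Galashin and George \cite{GG}, this gives coordinates in which the additional integrals are monomials.

We then study the dynamics for graphs with a two-dimensional Newton polygon. Theorem~\ref{thm:count} is a combinatorial formula for the number $r$ of independent flows, valid for connected graphs in which every edge is used by a dimer cover. Theorem~\ref{thm:orbits} says that for positive weights almost every orbit of these flows is a cylinder $T^g\times\R^{r-g}$, where $g$ is the number of interior lattice points of the polygon. Discrete systems behave differently: Theorem~\ref{thm:discrete} exhibits a closed sequence of moves of a non-minimal graph which has positive entropy and is not integrable.

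These results are proved in Section~\ref{sec:main}. It is preceded by background on Poisson tori (Section~\ref{sec:tori}) and on bipartite graphs (Section~\ref{sec:graphs}), where we state the theorems of \cite{GK,GG} that we use. Section~\ref{sec:related} discusses earlier work and the origin of some of the arguments.

\section{Poisson tori and mutations}\label{sec:tori}

\paragraph{Poisson tori.} Let $\Lambda$ be a lattice with an integral skew-symmetric form $a\cdot b$. The torus $X_\Lambda=\operatorname{Hom}(\Lambda,\C^*)$ has characters, or \emph{monomials}, $z^a$ for $a\in\Lambda$, and carries the bracket
\[
\{z^a,z^b\}=(a\cdot b)\,z^{a+b}.
\]
Its \emph{positive part} is $X_\Lambda^+=\operatorname{Hom}(\Lambda,\R_{>0})$. Put $L=\Lambda\otimes\Q$, and let $R=L^\perp$ be the kernel of the form. Then $U^{\perp\perp}=U+R$ for every subspace $U$, and $z^a$ is a Casimir if and only if $a\in R$. We denote a rational subspace and its real or complex span by the same letter. The map $a\mapsto d\log z^a$ identifies each cotangent space with $L$, and the Poisson tensor with the form.

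\paragraph{Integrable systems.} An \emph{integrable system} on $X_\Lambda$ is a collection of $\frac12(\dim L+\dim R)$ independent Poisson-commuting rational functions. Equivalently, their differentials at a generic point form a basis of a subspace $W$ with $W^\perp=W$. A family of commuting functions whose Hamiltonian vector fields generically span a space of dimension $r$ is \emph{superintegrable} if these fields have $\dim L-r$ independent common rational first integrals.

\paragraph{Mutations.} For nonzero $\gamma\in\Lambda$, the \emph{mutation} $\mu_\gamma$ and its inverse are the Poisson automorphisms of $\C(X_\Lambda)$ given by
\[
\mu_\gamma^{\pm1}(z^a)=z^a(1+z^\gamma)^{\pm\,\gamma\cdot a}.
\]
Up to a monomial change of coordinates, they are $Y$-type cluster mutations. They are subtraction-free, and so define diffeomorphisms of $X_\Lambda^+$. A form-preserving embedding of lattices $\iota$ induces a Poisson embedding of fields $\iota_*\colon z^a\mapsto z^{\iota a}$, and
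\begin{equation}\label{eq:push}
\iota_*\circ\mu_\gamma=\mu_{\iota\gamma}\circ\iota_*.
\end{equation}

\paragraph{Enlarging the lattice.} The additional integrals will come from the following lemma.

\begin{lemma}\label{lem:extend}
Let $\Lambda_0\subset\Lambda$ be a sublattice and $L_0=\Lambda_0\otimes\Q$. Let $f_1,\dots,f_h$ be an integrable system on $X_{\Lambda_0}$, viewed as functions on $X_\Lambda$, and let $W$ be the span of their differentials at a generic point. Then:
\begin{enumerate}
\item the $f_i$ can be completed to an integrable system on $X_\Lambda$ by monomials;
\item $W\cap R=L_0\cap R$, and the $f_i$ are superintegrable with $r=h-\dim(L_0\cap R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption $W^\perp\cap L_0=W$. Since $R\subset W^\perp$, we get
\[
(W+L_0^\perp)^\perp=W^\perp\cap(L_0+R)=W+R,
\quad\text{and hence}\quad
W^\perp=W+L_0^\perp.
\]
Let $U$ be a maximal isotropic rational subspace of $L_0^\perp$. As $W\subset U^\perp$,
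\[
(W+U)^\perp=(W+L_0^\perp)\cap U^\perp=W+U.
\]
So the $f_i$ together with suitable monomials $z^u$, $u\in U$, form an integrable system.

Next, $L_0\cap R\subset W^\perp\cap L_0=W$. This gives $W\cap R=L_0\cap R$ and the value of $r$. The $f_i$ and the monomials $z^a$ with $a\in L_0^\perp$ are first integrals. Their differentials span $W^\perp$, whose dimension is $\dim L-r$.
\end{proof}

\section{Bipartite graphs, moves, and reductions}\label{sec:graphs}

From now on, a \emph{graph} is a finite bipartite graph embedded in the oriented torus $T^2$ and having at least one dimer cover. Multiple edges, leaves, several components and non-contractible faces are all allowed.

\paragraph{Hamiltonians.} Orient the edges of a graph $\Gamma$ from white to black, and denote their weights by $w_e$. A dimer cover $D$ is then a $1$-chain, of weight $\wt(D)=\prod_{e\in D}w_e$. Its \emph{class} is that of $D-D_0$ in $H_1(T^2;\Z)$, where $D_0$ is a fixed dimer cover. Let $H_\xi$ be the sum of weights of the covers of class $\xi$. The convex hull $N=N(\Gamma)$ of the classes of all covers is the \emph{Newton polygon}.

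Put $\Lambda_\Gamma=H_1(\Gamma;\Z)$ and $z^a=\prod w_e^{a_e}$. The torus $X_\Gamma=\operatorname{Hom}(\Lambda_\Gamma,\C^*)$ is the space of weights modulo gauge. The \emph{normalized Hamiltonians} $H_\xi/H_0$, $\xi\neq0$, are rational functions on it.

Dimer covers are the vertices of the \emph{matching polytope}, which is defined by $x_e\geq0$ and $\sum_{e\ni v}x_e=1$ for all vertices $v$ (Birkhoff's theorem). If every edge lies in a dimer cover, then this polytope has a point with positive coordinates, so the differences of dimer covers span $\Lambda_\Gamma\otimes\Q$.

\paragraph{The Poisson structure.} Mark a corner at each vertex $v$, and order the edges at $v$ counterclockwise starting from that corner. For $1$-chains $a,b$ set
\begin{equation}\label{eq:form}
a\cdot b=\frac12\sum_v\pm\sum_{e<_vf}(a_eb_f-a_fb_e),
\end{equation}
with plus at white vertices and minus at black ones. On cycles this does not depend on the marked corners, and it is the intersection form of the conjugate surface of \cite{GK}. It makes $X_\Gamma$ a Poisson torus. The form of a subgraph is obtained by restriction. If a simple cycle $\gamma$ goes counterclockwise around a contractible face, then each corner $\{e,f\}$ of that face contributes $\frac12(c_e+c_f)$ to $\gamma\cdot c$, so
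\begin{equation}\label{eq:face}
\gamma\cdot c=\sum_{e\in\gamma}c_e\qquad\text{for all }c\in\Lambda_\Gamma.
\end{equation}

A \emph{zig-zag} is a closed path turning maximally left at white vertices and maximally right at black ones. Zig-zags are the boundary components of the conjugate surface. Hence they span the kernel of the form, with one relation for each component of $\Gamma$. If $\Gamma$ has $V$ vertices, $E$ edges and $Z$ zig-zags, then an integrable system on $X_\Gamma$ consists of
\[
m(\Gamma)=\tfrac12(E-V+Z)
\]
functions.

\paragraph{Minimal graphs.} Suppose that $N$ is two-dimensional, and orient its boundary. For a side $\sigma$ going from $\xi$ to $\xi+\ell v$, with $v$ primitive, put
\[
P_\sigma(t)=\sum_{j=0}^{\ell}\frac{H_{\xi+jv}}{H_\xi}\,t^j.
\]
Minimal graphs are characterized in Theorem~\ref{thm:GG} below. They are connected, and each of their edges lies on two different zig-zags. We need the following facts about them (for the second item see also \cite[Section 3]{Gul}).

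\begin{theorem}\label{thm:GK} {\bf\cite{GK}} Let $\Gamma$ be minimal.
\begin{enumerate}
\item $H_\xi\neq0$ for all lattice points $\xi\in N$, and the normalized Hamiltonians form an integrable system. The rank of the Poisson structure is $2g$, where $g$ is the number of interior lattice points of $N$.
\item Each vertex $\xi$ of $N$ is the class of a unique dimer cover $D_\xi$. For a suitable orientation of $\partial N$, the classes of the zig-zags are its primitive segments, and $P_\sigma(t)=\prod_\alpha(1+z^\alpha t)$, where $\alpha$ runs over the zig-zags of class $v$.
\end{enumerate}
\end{theorem}

\paragraph{Moves and reductions.} The \emph{moves} are the urban renewal (equivalently, the spider move), the shrinking of a $2$-valent vertex, and its inverse. The \emph{reductions} are the following operations:
\begin{enumerate}
\item deleting one of two parallel edges which bound a disk face;
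\item deleting a leaf together with its neighbor;
\item deleting an isolated edge together with its endpoints.
\end{enumerate}
All these operations preserve the existence of a dimer cover. A graph is \emph{move-reduced} if no reduction applies to any graph obtained from it by moves.

The classes of the zig-zags of $\Gamma$ add up to zero. Arranged by slope, they bound a convex, possibly degenerate, polygon $N_{\rm zz}$. Write each nonzero class as $d_\alpha$ times a primitive vector, with $d_\alpha\geq1$, and set $\exc\Gamma=\sum(d_\alpha-1)$.

A \emph{fence} (an affine plabic fence in \cite{GG}) is a graph built as follows. Take disjoint simple closed curves on the torus, called \emph{rails}, which run monotonically from left to right. Add vertical edges, called \emph{rungs}, across the strips between the rails, each with one black and one white end. Finally, insert $2$-valent vertices on the rails so that each rail is a bipartite cycle.

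\begin{theorem}\label{thm:GG} {\bf\cite[Theorems 1.3, 1.11 and Sections 1.2, 1.5, 1.6]{GG}}
\begin{enumerate}
\item By moves and reductions, every graph can be turned either into the empty graph or into a move-reduced fence.
\item A graph $\Gamma$ is move-reduced if and only if it has no leaves, no contractible components, and exactly $2\operatorname{Area}(N_{\rm zz})+\exc\Gamma$ contractible faces.
\item A graph with two-dimensional $N_{\rm zz}$ is minimal if and only if it is move-reduced and $\exc\Gamma=0$.
\end{enumerate}
\end{theorem}

\section{Cluster integrable systems from arbitrary graphs}\label{sec:main}

\subsection{Continuous systems}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any bipartite graph on a torus which has a dimer cover, and let $h+1$ be the number of lattice points in its Newton polygon $N$.
\begin{enumerate}
\item $H_\xi\neq0$ for all lattice points $\xi\in N$. The $h$ normalized Hamiltonians are independent and Poisson commute.
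\item Together with $m(\Gamma)-h$ additional subtraction-free rational functions, they form an integrable system on $X_\Gamma$. In particular, they form one by themselves if and only if $E-V+Z=2h$.
\item The normalized Hamiltonians are superintegrable.
\end{enumerate}
\end{theorem}

We first check commutativity, then treat move-reduced fences, and then reduce the general case to that one.

\paragraph{Commutativity.} For leafless graphs with contractible faces the next lemma follows from \cite{Iz}. We adapt the argument of \cite{GK}, using turning numbers as in \cite{Iz}.

\begin{lemma}\label{lem:commute}
The normalized Hamiltonians of any graph Poisson commute.
\end{lemma}

\begin{proof}
Formula \eqref{eq:form} extends the bracket to edge weights, so that $\{\wt D,\wt D'\}=(D\cdot D')\wt D\wt D'$. Draw $\Gamma$ on a flat torus with smooth edges in such a way that all edges at a vertex leave it in the same direction, the marked corner having angle $2\pi$. Let $2\pi\theta_e$ be the total turning of the edge $e$, and extend $\theta$ linearly to chains.

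The chain $D-D'$ is a union of disjoint simple cycles $C$, with a cusp at every vertex. Rounding off a cusp adds $\pi$ to the turning if the outgoing edge precedes the incoming one, and $-\pi$ otherwise. This is $2\pi$ times the contribution of the vertex to $D\cdot D'$. Therefore
\[
D\cdot D'=\theta(D')-\theta(D)+\sum_C\operatorname{rot}(C),
\]
where the rotation number $\operatorname{rot}(C)$ is $0$ if $C$ is non-contractible and $\pm1$ if $C$ is contractible. Exchanging $D$ and $D'$ along all contractible cycles is an involution which preserves both classes and the product of weights, and changes the sign of the last sum. So that sum does not contribute to $\{H_\xi,H_\eta\}$, and
\[
\{\log H_\xi,\log H_\eta\}=u_\eta-u_\xi,\qquad u_\xi=\sum_e\theta_ew_e\frac{\partial\log H_\xi}{\partial w_e}.
\]
It follows that the differences $\log H_\xi-\log H_0$ commute.
\end{proof}

\paragraph{Move-reduced fences.} A move-reduced fence need not be minimal. We compare it with a subgraph.

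\begin{lemma}\label{lem:fence}
Let $\Gamma_0$ be a move-reduced fence and $k=\exc\Gamma_0$. One can delete $k$ rungs from $\Gamma_0$ so that the resulting fence $\Gamma_1$ is either minimal or a disjoint union of rails, and each zig-zag of $\Gamma_0$ of class $dv$, with $v$ primitive, splits as a chain into $d$ zig-zags of $\Gamma_1$ of class $v$. In particular, $Z(\Gamma_1)=Z(\Gamma_0)+k$ and $m(\Gamma_1)=m(\Gamma_0)$.
\end{lemma}

\begin{proof}
Draw the zig-zags as curves crossing each other at the midpoints of edges. On a fence, each of them moves monotonically to the right or to the left. The two that cross on a rail edge move in opposite directions, so all self-crossings are on rungs.

Suppose that a zig-zag has class $d(p,q)$ with $d\geq2$. Its lift to the plane is the graph of a function $f$ with $f(x+dp)=f(x)+dq$. The periodic function $f(x+p)-f(x)-q$ has zero mean, so it vanishes somewhere. This gives a self-crossing. Deleting the corresponding rung splits the zig-zag into two, of classes $(p,q)$ and $(d-1)(p,q)$. Thus $N_{\rm zz}$ does not change, and the excess drops by one.

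The number of contractible faces of a fence equals the number of its rungs, so it also drops by one. A fence always has a dimer cover, and has no leaves or contractible components. By Theorem~\ref{thm:GG}, the new fence is move-reduced. After $k$ steps we reach a move-reduced fence of zero excess. If $N_{\rm zz}$ is two-dimensional, it is minimal. Otherwise it has no contractible faces, and hence no rungs.
\end{proof}

\begin{proposition}\label{prop:reduced}
In the setting of Lemma~\ref{lem:fence}, we have $N(\Gamma_0)=N(\Gamma_1)$, every lattice point of this polygon is the class of a dimer cover, and the normalized Hamiltonians of $\Gamma_0$ form an integrable system. Moreover, if a polynomial relation between ratios of Hamiltonians and zig-zag weights $z^\alpha$ of $\Gamma_0$ holds when the deleted rungs have weight zero, then it holds identically.
\end{proposition}

\begin{proof}
All lattice points of $N(\Gamma_1)$ are classes of dimer covers of $\Gamma_1$, and the normalized Hamiltonians of $\Gamma_1$ form an integrable system. For minimal $\Gamma_1$ this is Theorem~\ref{thm:GK}. For a union of $d$ rails we have $m(\Gamma_1)=d$, and up to a common factor the Hamiltonians are the elementary symmetric functions of the weights of the rails.

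Let $A$ be the algebra generated by the zig-zag weights of $\Gamma_0$ and the ratios $H_\xi/H_\eta$ of its Hamiltonians with $\eta\in N(\Gamma_1)$. It is Poisson commutative, so its transcendence degree is at most $m(\Gamma_0)$. Setting the weights of the deleted rungs to zero defines a homomorphism $A\to\C(X_{\Gamma_1})$. Its image contains the normalized Hamiltonians of $\Gamma_1$, and so has transcendence degree at least $m(\Gamma_1)=m(\Gamma_0)$. The quotient of a finitely generated domain by a nonzero prime ideal has smaller transcendence degree, so the homomorphism is injective.

This proves the last claim. It also shows that $H_\xi=0$ for $\xi\notin N(\Gamma_1)$. The remaining $m(\Gamma_0)$ normalized Hamiltonians are independent, because their images are.
\end{proof}

\paragraph{A normal form.} Reductions are not invertible, but in suitable coordinates they only forget some of the variables.

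\begin{proposition}\label{prop:normal}
Let $\Gamma_0$ be obtained from $\Gamma$ by moves and reductions. Then the two graphs have the same classes of dimer covers, up to a common shift. There are a form-preserving embedding $\iota\colon\Lambda_{\Gamma_0}\to\Lambda_\Gamma$ and a composition $\mu$ of mutations and inverse mutations of $\C(X_\Gamma)$ such that $\mu\circ\iota_*$ takes each ratio $H_\xi/H_\eta$ for $\Gamma_0$ to the corresponding ratio for $\Gamma$.
\end{proposition}

\begin{proof}
By \eqref{eq:push}, it suffices to consider a single operation $\Gamma\to\Gamma'$.

Shrinking and splitting of vertices identify the lattices, the forms and the Hamiltonians. The second and third reductions divide all Hamiltonians by the weight of an edge lying in every dimer cover, and we take for $\iota$ the inclusion $\Lambda_{\Gamma'}\subset\Lambda_\Gamma$.

For the first reduction, let $e,f$ be the parallel edges and $\Gamma'=\Gamma\setminus f$. The Hamiltonians of $\Gamma$ are obtained from those of $\Gamma'$ by the substitution $w_e\mapsto w_e+w_f=w_e(1+z^\gamma)$, where $\gamma=f-e$. It sends $z^c$, for $c\in\Lambda_{\Gamma'}$, to $z^c(1+z^\gamma)^{c_e}$. Since $c_f=0$, formula \eqref{eq:face} gives $c_e=\pm\gamma\cdot c$, with a sign independent of $c$. So the substitution is $\mu_\gamma^{\pm1}\circ\iota_*$, where $\iota$ is again the inclusion.

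An urban renewal is Poisson and preserves the ratios of Hamiltonians \cite{GK}. It assigns to each edge of the new square a monomial divided by $1+y$, where $y$ is the weight of the old square. By \eqref{eq:face} it is therefore a mutation or an inverse mutation composed with a monomial isomorphism. The latter is Poisson, so it preserves the form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:GG}, reduce $\Gamma$ to a graph $\Gamma_0$ which is a move-reduced fence or is empty. The normalized Hamiltonians of $\Gamma_0$ form an integrable system indexed by the nonzero lattice points of $N$. This is Proposition~\ref{prop:reduced} in the first case, and is trivial in the second. Apply Lemma~\ref{lem:extend} to $\Lambda_0=\iota\Lambda_{\Gamma_0}\subset\Lambda_\Gamma$, and then apply the Poisson automorphism $\mu$ of Proposition~\ref{prop:normal}. All three claims follow. The additional functions are of the form $\mu(z^u)$, so they are subtraction-free.
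\end{proof}

\begin{example}\label{ex:theta}
Take the hexagonal graph with two vertices and three edges of weights $a,b,c$. Replace the first edge by four parallel edges of weights $a_1,\dots,a_4$, and fix the gauge $c=1$. Then $\{a_i,a_j\}=a_ia_j$ for $i<j$, the Casimirs are the functions of $b$, and $m(\Gamma)=3$. There are only two normalized Hamiltonians, $b$ and $S=a_1+\dots+a_4$. The functions
\[
u_j=\frac{a_1+\dots+a_j}{a_{j+1}+\dots+a_4},\qquad j=1,2,3,
\]
satisfy $\{u_j,S\}=u_jS$. Hence $b,\,S,\,u_1/u_2$ is an integrable system, and $u_2/u_3$ is one more first integral of the flow of $S$.
\end{example}

\paragraph{Perfect networks.} Take a perfect network on a cylinder with boundary measurement matrix $M(\lambda)$, and glue its sinks to its sources. As in \cite{Iz}, assume that the resulting toric network $\mathcal N$ has contractible faces and no leaves. Inserting $2$-valent vertices turns $\mathcal N$ into a bipartite graph $\Gamma$ with a dimer cover, and the phase space $H^1(\mathcal N;\C^*)$ of \cite{GSTV} becomes the Poisson torus $X_\Gamma$. By \cite[Theorem 1.1]{Iz},
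\[
\det(I-\zeta M(\lambda))=\frac{K(\lambda,\zeta)}{K(\lambda,0)},\qquad K(\lambda,\zeta)=\sum\pm H_{(i,j)}\lambda^i\zeta^j,
\]
where the classes are shifted so that the least value of $j$ is zero. Thus the spectral invariants of $M(\lambda)$ lie in the Poisson-commutative field generated by the system of Theorem~\ref{thm:main}. Extending a maximal independent set of them to a transcendence basis of that field, we get the following.

\begin{corollary}
For every such network, the spectral invariants of the boundary measurement matrix can be completed to an integrable system on $H^1(\mathcal N;\C^*)$.
\end{corollary}

\subsection{Invariant manifolds}

In this section $N$ is two-dimensional, with $g$ interior and $b$ boundary lattice points, and $r$ is the generic dimension of the span of the Hamiltonian vector fields of the normalized Hamiltonians. We keep the notation $\Gamma_0,\Lambda_0,\mu$ of the proof of Theorem~\ref{thm:main}. The fence $\Gamma_1\subset\Gamma_0$ of Lemma~\ref{lem:fence} has Newton polygon $N$, so it is minimal. We orient $\partial N$ as in Theorem~\ref{thm:GK}.

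\paragraph{The number of flows.} For a side or a vertex $F$ of $N$, let $\Gamma_F$ be the union of the dimer covers with class in $F$. A \emph{band} of a side $\sigma$ is a component of $\Gamma_\sigma$ whose dimer covers are not all of the same class. An \emph{island} of a vertex $\xi$ is a component of $\Gamma_\xi$ with more than one edge. Bands of different sides are regarded as different, while islands of different vertices are identified if they coincide as subgraphs. If $\sigma$ goes from $\xi$ to $\xi'$, and $S$ is a band of $\sigma$, put
\[
\partial S=(\text{sum of the islands of $\xi'$ in $S$})-(\text{sum of the islands of $\xi$ in $S$}).
\]
This defines a linear map $\partial\colon\Q^{\rm bands}\to\Q^{\rm islands}$.

\begin{theorem}\label{thm:count}
Suppose that $\Gamma$ is connected and that each of its edges lies in a dimer cover. Then $r=g+b-\dim\ker\partial$.
\end{theorem}

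\begin{proof}
\emph{Step 1: factorization.} If a graph is connected and each of its edges lies in a dimer cover, then its partition function $\sum_D\wt D$ is irreducible. Indeed, it is homogeneous of degree one in the weights at any given vertex. In a factorization, all these weights must therefore occur in the same factor, and by connectedness this factor is the same for all vertices.

The faces of the matching polytope are given by the vanishing of coordinates. Hence the dimer covers of $\Gamma_F$ are exactly the covers of $\Gamma$ with class in $F$. It follows that $P_\sigma=\prod_SP_S$ over the bands of $\sigma$, where $P_S$ is the generating polynomial of the covers of $S$, normalized by $P_S(0)=1$. Up to normalization, $P_S$ is obtained from the partition function of $S$ by a substitution $w_e\mapsto w_et^{k_e}$ with $k_e\in\Z$. So it is irreducible over the field of rational functions of the weights.

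Let $C_S$ be the leading coefficient of $P_S$. It is a monomial times the product of the partition functions of islands, with exponents given by $\partial S$. These are distinct irreducible polynomials which are not monomials. So for an integer vector $n$, the product $C^n=\prod C_S^{n_S}$ is a monomial if and only if $\partial n=0$.

Write $P_\sigma=\prod_i(1+\rho_{\sigma,i}t)$ over an algebraic closure. The $b$ functions $\rho_{\sigma,i}$ have product $1$. This is the only multiplicative relation between them, because the $b-1$ independent ratios of boundary Hamiltonians can be expressed through them. Each $C_S$ is the product of the $\rho$'s belonging to $P_S$. We conclude that the vectors $a\in\Lambda_\Gamma$ for which $z^a$ has the form $C^n$ span a subspace $U$ of dimension $\dim\ker\partial-1$. By Lemma~\ref{lem:extend}, $r=g+b-1-\dim(L_0\cap R)$. It remains to prove that $U=L_0\cap R$.

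\emph{Step 2: $U\subset L_0\cap R$.} Let $z^a=C^n$. This function is algebraic over the field of normalized Hamiltonians, so it commutes with them. Consider the derivation $\delta=\{\log z^a,\cdot\,\}$ on edge weights, for which $\delta(\wt D)=(a\cdot D)\wt D$. For the partition function $H=\sum H_\xi$ we get $H_\xi\,\delta H=H\,\delta H_\xi$. Since $H$ is irreducible and does not divide $H_\xi$, it divides $\delta H$. So $a\cdot D$ does not depend on $D$. The differences of dimer covers span $L$, and hence $a\in R$.

All mutations fix the Casimir $z^a$. Applying $\mu^{-1}$, we see that $z^a$ is algebraic over the field of normalized Hamiltonians of $\Gamma_0$. Thus $a\in W\cap R=L_0\cap R$.

\emph{Step 3: $L_0\cap R\subset U$.} Let $\alpha$ be a zig-zag of $\Gamma_0$ of class $dv$, where $v$ is the primitive vector along $\sigma$. Form the product
\[
\prod_{|I|=d}\Bigl(z^\alpha-\prod_{i\in I}\rho_{\sigma,i}\Bigr),
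\]
using the roots of $P_\sigma$ for $\Gamma_0$. It is a polynomial in $z^\alpha$ and ratios of Hamiltonians. By Lemma~\ref{lem:fence} and Theorem~\ref{thm:GK}, it vanishes when the deleted rungs have weight zero. By Proposition~\ref{prop:reduced} it vanishes identically, so $z^\alpha$ is a product of $\rho$'s.

Now let $a\in\Lambda_0\cap R$. Then $a$ is an integer combination of zig-zags of $\Gamma_0$. So $z^a=\mu(z^a)$ is a Laurent monomial in the $\rho$'s of $\Gamma$. It is a rational function, so the Galois group permutes its vector of exponents into vectors differing from it by multiples of $(1,\dots,1)$. These multiples are zero, since a permutation preserves the sum of the entries. As each $P_S$ is irreducible, the exponents are constant on the roots of each $P_S$. Thus $z^a=C^n$ for some $n$.
\end{proof}

\begin{example}
A minimal graph has $b$ bands, namely its zig-zags, and no islands, so $r=g$. Now replace each of its $E$ edges by $2j+1$ parallel ones, with $j\geq1$. The islands are the bundles of parallel edges, and $\partial$ sends a band to the corresponding zig-zag, viewed as a chain. So $\dim\ker\partial=1$ and $r=g+b-1$. The number of zig-zags has not changed, and Theorem~\ref{thm:main} supplies $jE$ additional integrals.
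\end{example}

\paragraph{Positive weights.} In logarithmic coordinates on $X_\Gamma^+$, the Hamiltonian vector fields of the $h$ functions $f_\xi=\log(H_\xi/H_0)$ are bounded. So they are complete and define an action of $G=\R^h$. The level sets need not be compact, but the number of frequencies turns out to be the same as in the minimal case.

\begin{theorem}\label{thm:orbits}
For any graph $\Gamma$ with a two-dimensional Newton polygon, the $G$-orbit of almost every point of $X_\Gamma^+$ is isomorphic to $T^g\times\R^{r-g}$, with $G$ acting by translations.
\end{theorem}

\begin{proof}
A generic orbit has dimension $r$, so we must show that the component group of a generic stabilizer is $\Z^g$. For $s\in G$ write $f_s=\sum s_\xi f_\xi$.

\emph{Step 1: reduction to $\Gamma_0$.} After applying $\mu$ and taking logarithms, we have a $G$-equivariant linear projection $\pi\colon\operatorname{Hom}(\Lambda_\Gamma,\R)\to\operatorname{Hom}(\Lambda_0,\R)$. Let $x$ be generic, and put $R_0=L_0\cap L_0^\perp$. The identity component $G_0$ of $\Stab(\pi x)$ consists of those $s$ for which $a=df_s(\pi x)$ lies in $R_0$. Every $a\in R_0$ arises in this way, since $R_0\subset W$. The function $f_s-\log z^a$ is $G$-invariant on $X^+_{\Lambda_0}$, so $df_s=a$ along the whole orbit. Hence $s$ acts on $Gx$ as the translation by the linear functional $c\mapsto a\cdot c$. Such functionals are exactly those which vanish on $R_0^\perp=L_0+L_0^\perp$.

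If $s\in\Stab(\pi x)$, then $sx-x$ vanishes on $L_0$. It also vanishes on $L_0^\perp$, whose elements are first integrals. Therefore $\Stab(\pi x)=\Stab(x)+G_0$, and $\Stab(x)\cap G_0$ is a linear subspace. So the two stabilizers have the same component group, and we may assume that $\Gamma=\Gamma_0$.

\emph{Step 2: a partial compactification.} Fix the gauge by giving weight $1$ to the edges of a spanning tree of $\Gamma_1$. The weights of the deleted rungs $e_1,\dots,e_k$ become monomials $w_j=z^{c_j}$, where $c_j$ is the fundamental cycle of $e_j$. The bracket and the functions $f_\xi$ extend analytically to a neighborhood of
\[
M=X^+_{\Gamma_1}\times\R^k_{\geq0}
\]
in $X^+_{\Gamma_1}\times\R^k$. The flows preserve each hyperplane $w_j=0$, and on $\{w=0\}$ we recover the system of $\Gamma_1$. We claim that the joint level sets of the $f_\xi$ in $M$ are compact.

Let $D_\xi$ be the covers of $\Gamma_1$ given by Theorem~\ref{thm:GK}. Every edge of $\Gamma_1$ lies in one of them. Indeed, it has coefficient $1$ in some zig-zag $\alpha$, and $D_{\xi'}-\alpha$ is a dimer cover when $\xi'$ is the endpoint of the corresponding side. Since there are no leaves, no edge lies in all the $D_\xi$.

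For a side from $\xi$ to $\xi'$, the identity $H_{\xi'}/H_\xi=\prod_\alpha z^\alpha$, with the product over the zig-zags directed along that side, holds for $\Gamma_1$. By Proposition~\ref{prop:reduced} it holds for $\Gamma_0$. So $H_\xi/\wt D_\xi$ is the same Laurent polynomial for all vertices $\xi$. If it had a term $z^c$ with $c\neq0$, then an edge with $c_e<0$ would lie in every $D_\xi$. Hence $H_\xi=\wt D_\xi$ at all vertices.

Let $\bar D$ be the average of the $D_\xi$. By the above,
\[
\mathcal H=\sum_Dz^{D-\bar D},
\]
where $D$ runs over the covers of $\Gamma_0$, is a function of the $f_\xi$. The chain $\bar D$ is positive on all edges of $\Gamma_1$, so it is an interior point of the matching polytope of $\Gamma_1$. Thus the terms with $D\subset\Gamma_1$ add up to a proper function on $X^+_{\Gamma_1}$. For small $\varepsilon>0$, the chain $\bar D+\varepsilon c_j$ lies in the matching polytope of $\Gamma_1\cup e_j$, so that graph has a dimer cover containing $e_j$. Consequently $\mathcal H$ is proper on $M$, which proves the claim, and $\partial\mathcal H/\partial w_j>0$ on $M$.

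\emph{Step 3: orbits approach $\{w=0\}$.} Consider the map $\gamma\mapsto(\gamma\cdot c_j)_{j=1}^k$ on the kernel of the form of $\Gamma_1$, which has dimension $Z(\Gamma_1)-1$. A vector killed by this map lies in the kernel of the form of $\Gamma_0$, which has dimension $Z(\Gamma_1)-1-k$. So the map is onto $\Q^k$. This gives Casimirs $u_j=\log z^{\gamma_j}$ of $X^+_{\Gamma_1}$ such that $\{u_j,\cdot\,\}=w_j\,\partial/\partial w_j$ on $M$. On a level set we have
\[
\Bigl\{\sum_ju_j,\mathcal H\Bigr\}\geq\mathrm{const}\cdot\sum_jw_j
\]
with a positive constant, while $\sum u_j$ is bounded. So every trajectory of $\mathcal H$, and hence every orbit $Gx$, has in its closure a point $q$ with $w=0$.

\emph{Step 4: the stabilizer.} By Sard's theorem and the independence of the $f_\xi$, for almost every $x$ the value $(f_\xi(x))$ is a regular value of the system on $X^+_{\Gamma_1}$. Then $O=Gq$ is a component of a compact regular level set of that system, and so is a torus of dimension $g$. Near $O$, the level set through $x$ extends to a manifold of dimension $g+k$, with $w_1,\dots,w_k$ as coordinates transversal to $O$.

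Choose $s_j\in G$ such that $df_{s_j}=du_j$ on $X^+_{\Gamma_1}$ at $q$, and hence along $O$. The vector field $v_j=\{f_{s_j},\cdot\,\}$ vanishes on $O$, and on the level set near $O$ it satisfies
\begin{equation}\label{eq:linear}
v_j(w_i)=w_i\bigl(\delta_{ij}+o(1)\bigr)\qquad\text{as }w\to0.
\end{equation}
So $O$ is a normally attracting manifold of zeros of $-\sum v_j$. By the stable manifold theorem \cite{HPS}, the limit $p$ of this flow is defined near $O$, and $w_1,\dots,w_k$ are local coordinates on the fibers of $p$. The basin of $O$ in $M$ is $G$-invariant, so it contains $x$, and $p$ is $G$-equivariant. We may assume that $p(x)=q$.

The set $B=p^{-1}(q)\cap\{w>0\}$ is a connected $k$-dimensional manifold, since the flow carries each of its points into a small coordinate orthant at $q$. The subgroup $G'\subset\Stab(q)$ spanned by the $s_j$ acts on $B$. By \eqref{eq:linear} this action is locally free, and hence transitive. If $\sum t_js_j$ fixes one point of $B$, then it fixes all of them. But near $q$ it multiplies $w_i$ by $e^{t_i}(1+o(1))$, so all $t_i=0$. Thus $G'$ acts on $B$ freely and transitively, and $\Stab(q)=\Stab(x)\oplus G'$. The component group of $\Stab(q)$ is $\Z^g$, and so is that of $\Stab(x)$.
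\end{proof}

\subsection{Discrete systems}

A sequence of moves which restores a graph defines a birational Poisson automorphism of $X_\Gamma$. For minimal graphs such maps are integrable. We show that Theorem~\ref{thm:main} has no counterpart for them.

\paragraph{A loop of moves.} Consider fences with three horizontal rails, numbered $1,2,3$ upwards. Direct the rails to the right and the rungs from white to black. We use network weights, which differ from dimer weights by inversion on the black-to-white edges. Denote the upward rungs $1\to2$ and $2\to3$ by $x_1,x_2$, and the downward rungs $2\to1$, $3\to2$, $1\to3$ by $y_1,y_2,y_3$. A fence is then a cyclic word in these letters.

The following standard relations between elementary matrices \cite{Lus} are realized by moves (see \cite{FM}). We write them in a gauge where the rail edges involved have weight $1$.
\begin{itemize}
\item For $i\neq j$, we have $x_i(a)x_j(b)x_i(c)=x_j\bigl(\frac{bc}{a+c}\bigr)x_i(a+c)x_j\bigl(\frac{ab}{a+c}\bigr)$.
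\item For $i\neq j$, the rungs $x_i$ and $y_j$ commute.
\item The pair $x_i(t)y_i(s)$ turns into $y_i\bigl(\frac{s}{1+st}\bigr)x_i\bigl(\frac{t}{1+st}\bigr)$, with weights $(1+st)^{\pm1}$ on the two rail segments in between.
\end{itemize}

Let $\Gamma$ be the fence $x_1x_2x_1x_2x_2x_2\,y_1y_2y_3$. Apply the first relation twice:
\[
x_1x_2x_1x_2x_2x_2\;\to\;x_1x_1x_2x_1x_2x_2\;\to\;x_1x_1x_1x_2x_1x_2.
\]
Then carry the last three of these letters through $y_1y_2y_3$ and around the torus. The result is $x_2x_1x_2x_1x_1x_1\,y_1y_2y_3$. Repeating this half-step with $x_1$ and $x_2$ interchanged restores $\Gamma$. Let $\phi$ be the resulting Poisson automorphism of $X_\Gamma$. It preserves the normalized Hamiltonians.

The strands moving in one direction cross at the $x$-rungs, and those moving in the other direction cross at the $y$-rungs. The corresponding permutations are a $3$-cycle and a transposition. So $Z=3$, $E-V=9$, and $m(\Gamma)=6$.

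\begin{theorem}\label{thm:discrete}
No iterate $\phi^n$, $n\geq1$, has more than four independent Poisson-commuting rational invariants, so none of them is integrable. The algebraic entropy of $\phi$ is at least $2\log\kappa$, where $\kappa\approx1.722$ is the largest root of $\kappa^4-\kappa^3-\kappa^2-\kappa+1$.
\end{theorem}

\begin{proof}
Let $t_1,\dots,t_6$ be the weights of the $x$-rungs. Consider the monomial valuation $\nu$ with
\[
(\nu(t_1),\dots,\nu(t_6))=(0,\ \kappa,\ \kappa^2-\kappa,\ 0,\ \kappa-1,\ \kappa^3-\kappa^2)
\]
and $\nu=0$ on all other weights. Here ``monomial'' means that the value of $\nu$ on a Laurent polynomial is the least of its values on the terms.

All factors $1+st$ arising in a half-step have valuation zero, and so do the gauge factors needed to normalize the rail weights. So after a half-step the rail edges and the $y$-rungs still have valuation zero. Up to factors of valuation zero, the new weights of the $x$-rungs are
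\[
\Bigl(t_2+t_4+t_5,\ \ \frac{t_2t_3}{t_2+t_4+t_5},\ \ t_6,\ \ t_1,\ \ \frac{t_3t_4}{t_2+t_4},\ \ \frac{t_2t_3t_5}{(t_2+t_4)(t_2+t_4+t_5)}\Bigr).
\]
Their valuations are $(0,\ \kappa^2,\ \kappa^3-\kappa^2,\ 0,\ \kappa^2-\kappa,\ \kappa^2+\kappa-1)$, which is $\kappa$ times the initial vector. The second half-step is the same. Hence $\nu(\phi^*z^a)=\kappa^2\nu(z^a)$ for all $a\in\Lambda_\Gamma$.

The composition of a monomial valuation $\nu'$ with $\mu_\gamma^{\pm1}$ is again monomial. Indeed, if $\nu'(z^\gamma)\neq0$, then distinct monomials are sent to functions with distinct leading monomials. If $\nu'(z^\gamma)=0$, then the mutation preserves the grading defined by $\nu'$. So $\nu\circ\phi^*$ is monomial, and
\begin{equation}\label{eq:eigen}
\nu(\phi^*f)=\kappa^2\nu(f)\qquad\text{for all nonzero }f\in\C(X_\Gamma).
\end{equation}
Since $|\nu(f)|\leq\mathrm{const}\cdot\deg f$, the degree of $\phi^n$ is at least a positive constant times $\kappa^{2n}$. This gives the bound on the entropy.

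By \eqref{eq:eigen}, every nonzero invariant of $\phi^n$ has valuation zero. So the field of invariants embeds in the residue field of $\nu$. The quartic defining $\kappa$ is irreducible, even modulo $2$, so the values of $\nu$ on $t_2,t_3,t_5,t_6$ are linearly independent over $\Q$. Therefore the residue field is $\C(X_{\Gamma'})$, where $\Gamma'=x_1x_2\,y_1y_2y_3$ is obtained by deleting these four rungs. The embedding is Poisson, because the bracket respects the grading by $\nu$. Finally, $\Gamma'$ has $Z=3$ and $E-V=5$. So it carries at most $m(\Gamma')=4$ independent commuting functions.
\end{proof}

\section{Related results}\label{sec:related}

\paragraph{Non-minimal graphs.} Move-reduced graphs which are not minimal appear in \cite[Section 8.3]{FM}. They were classified in \cite{GG}, in analogy with Postnikov's theory in a disk \cite{Po}. Beil, Ishii and Ueda \cite{BIU} showed that one can delete edges from a dimer model so that it becomes consistent and keeps its Newton polygon. Lemma~\ref{lem:fence} is a version of this idea in which we also control $m(\Gamma)$. Commutativity for non-minimal graphs is due to \cite{GSTV,Iz}. So the first claim of Theorem~\ref{thm:main} is close to what was known, and the new content is in the second and third claims.

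\paragraph{Poisson-Lie groups.} Reshetikhin \cite{Res} proved that central functions on a finite-dimensional simple Lie group with the standard Poisson structure form degenerate integrable systems. In view of the description of dimer systems by loop groups \cite{FM}, the third claim of Theorem~\ref{thm:main} is an analogue of that result for arbitrary networks.

\paragraph{Scattering.} For minimal graphs, the positive Liouville tori are products of ovals of Harnack curves \cite{GK}. The use of a monotone function in Step 3 of the proof of Theorem~\ref{thm:orbits} is modeled on Moser's analysis of the open Toda lattice \cite{Mos}. The theorem suggests that the complex flows linearize on generalized Jacobians of the spectral curve. We do not prove this here.

\paragraph{Braid loops and entropy.} The map $\phi$ carries a half-twist around a closed positive braid. Similar loops were related to Donaldson-Thomas transformations, and shown to have infinite order, by Gao, Shen and Weng \cite{GSW}. Estimating the entropy of a mutation loop by a tropical eigenvector is the method of Ishibashi and Kano \cite{IK}.

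\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{BIU} C. Beil, A. Ishii, and K. Ueda. Cancellativization of dimer models. arXiv:1301.5410.

\bibitem{FM} V. Fock and A. Marshakov. Loop groups, clusters, dimers and integrable systems. In \emph{Geometry and Quantization of Moduli Spaces}, pages 1--65. Birkh\"auser, 2016.

\bibitem{GG} P. Galashin and T. George. Move-reduced graphs on a torus. \emph{Trans. Amer. Math. Soc.}, 377, 2024. Numbering as in arXiv:2212.12962.

\bibitem{GSW} H. Gao, L. Shen, and D. Weng. Positive braid links with infinitely many fillings. arXiv:2009.00499.

\bibitem{GI} M. Gekhtman and A. Izosimov. Integrable systems and cluster algebras. arXiv:2403.07287.

\bibitem{GSTV} M. Gekhtman, M. Shapiro, S. Tabachnikov, and A. Vainshtein. Integrable cluster dynamics of directed networks and pentagram maps. \emph{Adv. Math.}, 300:390--450, 2016.

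\bibitem{GK} A. Goncharov and R. Kenyon. Dimers and cluster integrable systems. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 46:747--813, 2013.

\bibitem{Gul} D. Gulotta. Properly ordered dimers, $R$-charges, and an efficient inverse algorithm. \emph{J. High Energy Phys.}, 2008(10):014.

\bibitem{HPS} M. Hirsch, C. Pugh, and M. Shub. \emph{Invariant Manifolds}. Lecture Notes in Math. 583. Springer, 1977.

\bibitem{IK} T. Ishibashi and S. Kano. Algebraic entropy of sign-stable mutation loops. \emph{Geom. Dedicata}, 214, 2021. arXiv:1911.07587.

\bibitem{Iz} A. Izosimov. Dimers, networks, and cluster integrable systems. \emph{Geom. Funct. Anal.}, 32:861--880, 2022.

\bibitem{Lus} G. Lusztig. Total positivity in reductive groups. In \emph{Lie Theory and Geometry}, pages 531--568. Birkh\"auser, 1994.

\bibitem{Mos} J. Moser. Finitely many mass points on the line under the influence of an exponential potential -- an integrable system. In \emph{Lecture Notes in Phys.} 38, pages 467--497. Springer, 1975.

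\bibitem{Po} A. Postnikov. Total positivity, Grassmannians, and networks. arXiv:math/0609764.

\bibitem{Res} N. Reshetikhin. Integrability of characteristic Hamiltonian systems on simple Lie groups with standard Poisson Lie structure. \emph{Comm. Math. Phys.}, 242:1--29, 2003.

\end{thebibliography}

\end{document}
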